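\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Am}{\mathbb A}
\newcommand{\Fm}{\mathbb F}
\newcommand{\Lm}{\mathbb L}
\newcommand{\Qm}{\mathbb Q}
\newcommand{\Rm}{\mathbb R}
\newcommand{\Tm}{\mathbb T}
\newcommand{\Zm}{\mathbb Z}
\newcommand{\AC}{\mathcal A}
\newcommand{\OC}{\mathcal O}
\newcommand{\mF}{\mathfrak m}
\newcommand{\rhob}{\overline\rho}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\Sh}{\mathrm{Sh}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
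\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\JL}{JL}

\title{A short proof of Boyer's Ihara lemma in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clozel, Harris and Taylor conjectured that the irreducible submodules of a
non-Eisenstein space of mod $l$ automorphic forms on a definite unitary group are
generic. Boyer proved this under multiplicity one hypotheses at two places, by
means of integral filtrations of a perverse sheaf of vanishing cycles. We give a
shorter proof, in which these filtrations are replaced by the excision sequences
of the Newton stratification. Boyer's hypothesis on Zelevinsky lines is not needed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a CM field $F=F^+E$, where $E$ is imaginary quadratic, and a central division
algebra $\overline B$ of dimension $d^2$ over $F$ with an involution of the second
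kind. Let $\overline G/\Qm$ be its group of unitary similitudes. We keep the
standing assumptions of \cite[Introduction and \S1.1]{ihara}.
\begin{itemize}
\item $\overline G(\Rm)$ is compact modulo its centre, and $\overline G$ is
quasi-split at the primes which do not split in $E$.
\item $\overline B$ has invariant $1/d$ at a place $v_0$ lying over a prime split
in $E$.
\item Let $G$ be the inner form of signature $(1,d-1),(0,d),\dots,(0,d)$ which has
the factor $GL_d(F_{v_0})$ at $v_0$ and agrees with $\overline G$ at the other
finite places. Then $G$ is of Kottwitz--Harris--Taylor (KHT) type: it comes from a
division algebra $B$ whose completions are split or division algebras.
\end{itemize}
Let $w_0$ be a place over a prime split in $E$, with $\overline B_{w_0}$ split. Let
$l$ be a prime below neither $v_0$ nor $w_0$, and put $k=\overline\Fm_l$. Fix a level
$\overline U^{w_0}$ away from $w_0$, and let $\Tm_S$ be the unramified Hecke algebra
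outside a finite set $S$ containing the bad places. Let $\mF\subset\Tm_S$ be a
maximal ideal in the support of the space below, with Galois representation
$\rhob_\mF:\Gal(\overline F/F)\to GL_d(k)$. We allow $w_0\in S$, so $\rhob_\mF$ may
be ramified at $w_0$.

\begin{conj*}[Clozel--Harris--Taylor \cite{CHT}]
If $\rhob_\mF$ is irreducible, then every irreducible $GL_d(F_{w_0})$-submodule of
$\mathcal C^\infty(\overline G(\Qm)\backslash\overline G(\Am)/\overline U^{w_0},k)_\mF$
is generic.
\end{conj*}

\begin{thm*}
The conjecture holds under the following hypotheses.
\begin{itemize}
\item[(H1)] $\rhob_\mF$ is irreducible and $[F(\zeta_l):F]>d$.
\item[(H2)] The semisimplification of $\rhob_{\mF,w_0}$ is multiplicity free.
\item[(H3)] The semisimplification of $\rhob_{\mF,v_0}$ is multiplicity free.
\end{itemize}
\end{thm*}

\begin{rem}
This is the main theorem of \cite{ihara} with one hypothesis removed. Our (H3)
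restates Boyer's condition that the $s$ twists of $\varrho_{v_0}$ be distinct. His
(H2) also forbids a full Zelevinsky line; he indicates that \cite{local} would lift
this restriction.
\end{rem}

\begin{rem}
The condition on $l$ discards finitely many primes. It is the published form of the
hypothesis of the freeness theorem \cite{free}, to which (H1) of \cite{ihara}
refers. Here as there, that theorem is an external input and is the only use of the
condition. Any other hypothesis on $l$ and on the irreducible representation
$\rhob_\mF$ which ensures freeness may be substituted.
\end{rem}

The plan of the proof is Boyer's. One moves a submodule $\pi$ to the middle
cohomology of the Shimura variety of $G$ through the supersingular points at $v_0$.
There, by irreducibility, $\pi$ is accompanied by all of $\rhob_\mF$, and one
exploits the induced structure of the Newton strata at $w_0$. In \cite{ihara} both
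steps rest on the decomposition of the vanishing cycles into Harris--Taylor perverse
sheaves, on integral filtrations realizing it, and on the $l$-adic cohomology of
these sheaves. The main technical point is that their integral cohomology is free.
Yang \cite{yang} has since treated banal $l$ and unramified $\rhob_{\mF,w_0}$, under
other hypotheses and without the place $v_0$, using the categorical local Langlands
correspondence. The case $q_{w_0}\equiv1\bmod l$ is studied in \cite{limit}.

We use none of this machinery in either step. We need only two properties of an
irreducible subquotient $\pi\otimes\Lm(\varrho)$ of the mod $l$ cohomology of a
Lubin--Tate tower, where $\Lm(\varrho)$ is the Weil group representation attached to
a supercuspidal $\varrho$:
\begin{itemize}
\item $\varrho$ appears in the first factor of every Jacquet module of $\pi$;
\item $\pi$ can be generic only in the top degree.
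\end{itemize}
Both follow from Boyer's determination of this cohomology \cite{invent,duke}, but
in \S\ref{s-LT} we prove them directly from the alternating sum computed by Harris
and Taylor. That argument combines an idea of Mieda \cite{mieda} with one of Boyer
\cite{mirabolic}.

Each step is then an application of one excision sequence. At $v_0$, the first
property shows that the cohomology of a stratum cannot be cancelled by deeper
strata. At $w_0$, a non-generic submodule $\pi$, paired with a well chosen $\varrho$,
has to come from one particular stratum. In the cohomology of that stratum it
generates a second constituent, which must be cancelled by a class below the middle
degree. The second property and Artin vanishing show that there is no such class.

\section{Vanishing cycles of KHT Shimura varieties}

\subsection{Representations}

Let $K/\Qm_p$ be a finite extension, $p\ne l$, with ring of integers $\OC$,
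uniformizer $\varpi$ and Weil group $W$. Put $G_n=GL_n(K)$ and $\nu=|\det|$, and fix
a square root of $p$. Let $P_a\subset G_n$ be the stabilizer of
$K^a=\langle e_1,\dots,e_a\rangle$. We write $r_a$ for the normalized Jacquet functor
on smooth representations of $P_a$, and $\ind$ or $\times$ for normalized parabolic
induction. Coefficients are in $k$, except that a tilde indicates a
$\overline\Qm_l$-representation.

A \emph{constituent} is an irreducible subquotient. Admissible representations are
unions of representations of finite length \cite[II.5]{vigneras}, so constituents can
be followed through exact functors by d\'evissage. We write $\supp\pi$ for the
supercuspidal support of an irreducible $\pi$.

\begin{nota}
For $\varrho$ supercuspidal, $\Lm(\varrho)$ is the dual of its Langlands parameter.
By \cite{vigneras-ll}, $\Lm$ is a bijection from the supercuspidal representations of
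$G_g$ to the irreducible $g$-dimensional representations of $W$, and the induced
semisimple correspondence commutes with reduction modulo $l$. The \emph{pair}
$(\pi,\varrho)$ is the irreducible representation $\pi\otimes\Lm(\varrho)$ of
$G_n\times W$. It is \emph{multiplicity free} if $\supp\pi$ is.
\end{nota}

\begin{defin}
A supercuspidal $\varrho$ \emph{leads} an irreducible representation $\pi$ of $G_n$
if $\varrho\in\supp\alpha$ for every $1\le a\le n$ and every constituent
$\alpha\otimes\beta$ of $r_a(\pi)$. In particular $\varrho\in\supp\pi$.
\end{defin}

Let $1\le h<d$ and let $V$ be a representation of $G_h\times G_{d-h}$. View $\ind V$
as the space of sections of an equivariant sheaf on the Grassmannian of
$h$-dimensional subspaces $A\subset K^d$. For $1\le a\le d$, let $\ind^{(a)}V$ be the
space of sections over the closed subset $\{A\cap K^a\ne0\}$. It is a representation
of $P_a$, exact in $V$, and it equals $\ind V$ if $a>d-h$.

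\begin{lemma}\label{l-geom}
\textup{(i)} Let $\pi_1\otimes\pi_2$ be irreducible, with $\varrho$ leading $\pi_1$.
Then $\varrho\in\supp\alpha$ for every constituent $\alpha\otimes\beta$ of
$r_a\ind^{(a)}(\pi_1\otimes\pi_2)$.

\textup{(ii)} $\ind^{(1)}V$ has no nonzero Whittaker functional.
\end{lemma}

\begin{proof}
(i) By the geometric lemma \cite[5.2]{BZ}, \cite[II.2]{vigneras}, the $P_a$-orbit
$\{\dim A\cap K^a=b\}$ contributes the constituents of the representations
$(\alpha_1\times\alpha_2)\otimes(\beta_1\times\beta_2)$, where
$\alpha_1\otimes\beta_1$ occurs in $r_b(\pi_1)$ and $\alpha_2\otimes\beta_2$ in
$r_{a-b}(\pi_2)$. Here $b\ge1$, so $\varrho\in\supp\alpha_1$.

(ii) Each orbit of the upper unipotent group contains a coordinate subspace $A$. If
$e_1\in A$, there is an $i$ with $e_i\in A$ and $e_{i+1}\notin A$. The $i$-th simple
root group acts trivially on $A$ and on $K^d/A$, hence on the stalk at $A$. So this
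orbit carries no Whittaker functional.
\end{proof}

\subsection{The special fiber}\label{s-geom}

Let $\Sh_U/F$ be the projective Shimura varieties, of dimension $d-1$, attached to a
group $G$ of KHT type. Let $w$ be a place over a prime $p\neq l$ split in $E$, with
$B_w$ split, and take $K=F_w$. Fix a sufficiently small level $U^w$ away from $w$,
whose component in the similitude factor $\Qm_p^\times$ is $\Zm_p^\times$.

At principal level $\varpi^m$ there is a proper model $\mathcal X_m/\OC$
\cite[III.4]{HT}. It carries a one-dimensional Barsotti--Tate $\OC$-module
$\mathcal G$ of height $d$ and a Drinfeld level structure
$\phi:(\varpi^{-m}\OC/\OC)^d\to\mathcal G[\varpi^m]$. Let $X=(X_m)_{m\ge1}$ be the
tower of geometric special fibers, and put $\Psi=R\Psi(k)[d-1]$. We write $X^{=h}$,
$X^{\ge h}$, $X^{>h}$ for the loci where the connected part of $\mathcal G$ has height
$=h$, $\ge h$, $>h$.

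\begin{nota}
For a locally closed $Z\subset X$, let $\Psi_Z$ be the extension by zero of
$\Psi|_Z$. Let $T_m$ be the disjoint union of the punctured henselizations of $X_m$
at the finitely many points of $X^{=d}_m$. Put
\[
H^n(Z)=\varinjlim_m H^n(X_m,\Psi_Z),\qquad L^n(Z)=\varinjlim_m H^n(T_m,\Psi_Z).
\]
\end{nota}

Thus $H^n(X)=\varinjlim_{U_w}H^{d-1+n}(\Sh_{U^wU_w,\overline F},k)$, and the middle
degree is $n=0$. If $Z$ is a union of Newton strata, then $G_d\times W$ acts on
$H^n(Z)$ and $L^n(Z)$. These representations are admissible, because the principal
congruence subgroups are pro-$p$ and so their invariants are the groups of finite
level. Excision gives the exact sequence
\begin{equation}\label{excision}
H^{n-1}(X^{>h})\to H^n(X^{=h})\to H^n(X^{\ge h})\to H^n(X^{>h})\to H^{n+1}(X^{=h}).
\end{equation}

Let $D_h/K$ be the division algebra of invariant $1/h$. Let $\LT^j_h$ be the vanishing
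cycle group of degree $h-1+j$ of the Lubin--Tate tower of height $h$; it is zero for
$j>0$. It has commuting actions of $\OC_{D_h}^\times$ and of
\[
J_h=\{(g,\sigma)\in G_h\times W:\ |\det g|=|\mathrm{Art}^{-1}\sigma|\}.
\]
As usual, we remove the contribution of the similitude factor by composing the action
of each $\sigma\in W$ on $X$ with a power, proportional to $\deg\sigma$, of the
central element $p\in\Qm_p^\times$. We use the following four facts.

\begin{itemize}
\item[(F1)] \cite[III.4, IV.1]{HT}, \cite{ito}; see also \cite[\S1]{torsion}. The
reduced stratum $X_m^{=h}$ is nonempty, smooth and affine, of pure dimension $d-h$. On
it, $\ker\phi$ is a locally constant free summand of rank $h$. In the limit this
defines an equivariant map from $X^{=h}$ to the Grassmannian. Let $X_1^{=h}$ be the
fiber over $K^h$.

\item[(F2)] \cite[IV.1, IV.2.2]{HT}. On $X_1^{=h}$, the sheaf $R^{h-1+j}\Psi(k)$ is
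the ind-lisse sheaf attached to $\LT^j_h$ by the Igusa $\OC_{D_h}^\times$-torsor. The
unipotent radical of $P_h$ acts trivially. The group $J_h$ acts on $X_1^{=h}$, and so
on its closure, by powers of the absolute Frobenius, hence trivially on the \'etale
topos. It acts on the sheaf through $\LT^j_h$.

\item[(F3)] \cite[6.30]{RZ}. With coefficients $k$ or $\overline\Qm_l$, the group
$H^j(X^{=d})$ is the sum of $|\ker^1(\Qm,G)|$ copies of
$(\AC\otimes\LT_d^j)^{\OC_{D_d}^\times}$. Here $\AC$ is the space of automorphic forms
of level $U^w$ on the definite inner form of $G$ with factor $D_d^\times$ at $w$. It
consists of the locally constant functions on a finite union of free
$\OC_{D_d}^\times$-orbits.

\item[(F4)] \cite[VII.1.5]{HT}. Let $\tilde\xi$ be an irreducible representation of
$D_d^\times$, and let the segment $\Delta$ be the support of
$\JL(\tilde\xi)^\vee\nu^{(d-1)/2}$. As virtual representations of $G_d\times W$,
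\[
\sum_j(-1)^j\Hom_{\OC_{D_d}^\times}(\tilde\xi,\LT^j_{d,\overline\Qm_l})\,\nu^{(d-1)/2}
=\sum_{\tilde\varrho\in\Delta}\pm\,\tilde\pi_{\tilde\varrho}\otimes\Lm(\tilde\varrho).
\]
Here $\tilde\pi_{\tilde\varrho}$ is the Langlands quotient
$\mathrm{St}(\dots,\tilde\varrho\nu^{-1},\tilde\varrho)\boxplus\tilde\varrho\nu
\boxplus\tilde\varrho\nu^2\boxplus\cdots$ with support $\Delta$.
\end{itemize}
By \cite[\S2]{zel}, every constituent of the minimal Jacquet module of
$\tilde\pi_{\tilde\varrho}$ begins with $\tilde\varrho$. In other words,
$\tilde\varrho$ leads $\tilde\pi_{\tilde\varrho}$.

From now on we twist $H^n(Z)$ and $L^n(Z)$ by $\nu^{(d-1)/2}$, and $\LT^j_h$ by
$\nu^{(h-1)/2}$.

\subsection{Lubin--Tate pairs}\label{s-LT}

The quotient $(G_h\times W)/J_h$ is $\Zm$, and the centre of $G_h$ maps onto a
subgroup of finite index. By Clifford theory, the restriction of a pair to $J_h$ is
semisimple of finite length. Two pairs share a $J_h$-constituent exactly when they
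differ by a twist $(\pi,\varrho)\mapsto(\pi\chi,\varrho\chi)$ with $\chi$ unramified.
All the properties of pairs considered below are invariant under such twists.

\begin{defin}
A \emph{Lubin--Tate pair} of height $h$ and degree $j$ is a pair for $G_h\times W$
which shares a $J_h$-constituent with $\LT^j_h$.
\end{defin}

\begin{lemma}\label{l-strata}
We have $H^n(X^{=h})=\ind V$, where $V$ is an admissible representation of
$G_h\times G_{d-h}\times W$. For each constituent
$\pi_1\otimes\pi_2\otimes\Lm(\varrho)$ of $V$, the pair $(\pi_1,\varrho)$ is a
Lubin--Tate pair of some degree $j\le n$. The same holds for $L^n(X^{=h})$, without
the bound on $j$.
\end{lemma}

\begin{proof}
By (F1) and (F2), each group is induced from the corresponding group for $X_1^{=h}$.
Normalizing the induction changes the twist $\nu^{(d-1)/2}$ into $\nu^{(h-1)/2}$ on
$G_h$. So $V$ is the abutment in degree $n$ of a spectral sequence whose terms are the
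groups $H^i$ with coefficients in the sheaf attached to $\LT_h^j$, extended by zero,
where $i+j=n+d-h$.

Resolve $\LT^j_h$ by its standard complex of coinduced
$\OC_{D_h}^\times$-representations. By (F2), the cohomology with coefficients in a
term of this complex is, under $J_h$, a direct sum of copies of $\LT^j_h$. Hence the
$J_h$-constituents of $H^i$ are constituents of $\LT^j_h$. In the case of
$H^n(X^{=h})$, the group $H^i$ is a limit of compactly supported cohomology groups of
lisse sheaves on smooth affine varieties of dimension $d-h$. Artin vanishing gives
$i\ge d-h$, that is, $j\le n$.
\end{proof}

Fix $1\le a\le d$. Let $Y_m\subset\mathcal X_m$ be the union of the loci $\phi(e)=0$,
for $e\in(\varpi^{-m}\OC/\OC)^a$ of exact order $\varpi^m$. It lies in the special
fiber and contains the supersingular points. Since $\mathcal G$ has dimension one,
$Y_m$ is locally defined \emph{in $\mathcal X_m$} by one equation. The limit
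$Y\subset X$ is the locus where the subspace $\ker\phi$ meets $K^a$ nontrivially, and
it is stable under $P_a\times W$.

\begin{lemma}\label{l-divisor}
For $n<0$, the restriction map $H^n(X^{=d})\to L^n(Y)$ is injective.
\end{lemma}

\begin{proof}
We must show that the local cohomology $H^n_x(Y_m,\Psi|_{Y_m})$ vanishes for $n<0$ at
each supersingular point $x$. Let $\OC'$ be the ring of integers of a finite extension
of $\widehat{K^{nr}}$, let $\jmath$ be the inclusion of the generic fiber of
$\mathcal X_m\otimes\OC'$, and put $\mathcal P=R\jmath_*k[d]$. The inclusion $u$ of the
complement of $Y_m$ is affine, and so is $\jmath$. By Gabber's theorem
\cite[\S2]{illusie}, both direct images under an affine open immersion of schemes of
finite type over a trait preserve perversity. So $\mathcal P$ and $u_!u^*\mathcal P$
are perverse. The triangle
\[
u_!u^*\mathcal P\to\mathcal P\to\mathcal P|_{Y_m}
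\]
shows that $\mathcal P[-1]|_{Y_m}$ lies in ${}^pD^{\ge0}$, so its $H^n_x$ vanishes for
$n<0$. The limit of these complexes over $\OC'$ is $\Psi|_{Y_m}$.
\end{proof}

\begin{rem}
For $a=d$ this is the comparison behind Mieda's non-cuspidality theorem \cite{mieda}.
The use of the case $a=1$, together with the mirabolic group, is due to Boyer
\cite{mirabolic}.
\end{rem}

\begin{prop}\label{p-LT}
Let $(\pi,\varrho)$ be a Lubin--Tate pair of degree $j$. Then $\varrho$ leads $\pi$. If
$j<0$, then $\pi$ is not generic.
\end{prop}

\begin{proof}
The statement depends only on $K$, and we argue by induction on the height. In height
one it is Lubin--Tate theory. Otherwise call the height $d$, and choose a KHT variety
of dimension $d-1$ with $F_w=K$, as in \cite{HT}. Under $J_d$, the group
$H^j(X^{=d})$ is a nonempty sum of copies of $\LT^j_d$. After a twist we may therefore
assume that $(\pi,\varrho)$ occurs in $H^j(X^{=d})$.

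Suppose $j<0$, and fix $a$. By Lemma \ref{l-divisor}, $\pi\otimes\Lm(\varrho)$ is a
$P_a\times W$-subquotient of $L^j(Y)$. The latter is filtered by subquotients of the
representations
\[
L^j(Y\cap X^{=h})=\ind^{(a)}V,\qquad h<d,
\]
where $L^j(X^{=h})=\ind V$ as in Lemma \ref{l-strata}. By induction, $\varrho$ leads
$\pi_1$ whenever $\pi_1\otimes\pi_2\otimes\Lm(\varrho)$ occurs in $V$. Since $r_a$ is
exact, Lemma \ref{l-geom}(i) gives $\varrho\in\supp\alpha$ for every constituent
$\alpha\otimes\beta$ of $r_a(\pi)$. So $\varrho$ leads $\pi$. For $a=1$, Lemma
\ref{l-geom}(ii) and the exactness of the Whittaker functor show that $\pi$ is not
generic.

It remains to treat a pair which occurs only in degree $0$. It survives in
$\sum_j(-1)^jH^j(X^{=d})$, which at each finite level is the reduction of the same sum
with coefficients in $\overline\Qm_l$. By (F3) and (F4), it occurs in the reduction of
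some $\tilde\pi\otimes\Lm(\tilde\varrho)$ with $\tilde\varrho$ leading $\tilde\pi$. Then
$\varrho$ belongs to the support of the reduction of $\tilde\varrho$. Jacquet functors
commute with reduction, so $\varrho$ leads $\pi$.
\end{proof}

\section{Localized cohomology}

\subsection{The middle degree}

We return to the setting of the introduction, and let $\pi$ be a submodule as in the
conjecture. We may shrink the level and enlarge $S$, and we put in $S$ all places above
the primes $p$ below $v_0$ and $w_0$. We may also assume that the similitude subgroups
$\Zm_p^\times$ at these primes act trivially on $\pi$. Indeed, choose the embedding of
$\pi$ so that they act by a character, and multiply by a Dirichlet character of the
similitude. This changes neither $\pi$ nor $\rhob_\mF$. Thus \S\ref{s-geom} applies at
both places.

Let $\mF^\vee$ be the image of $\mF$ under $[UgU]\mapsto[Ug^{-1}U]$. Poincar\'e duality
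exchanges the localizations at $\mF$ and $\mF^\vee$.

\begin{thm}[Boyer \cite{free}]\label{t-free}
Under \textup{(H1)}, the groups $H^i(\Sh_{U,\overline F},\overline\Zm_l)_\mF$ are torsion
free, and they vanish for $i\ne d-1$.
\end{thm}

\begin{corol}\label{c-free}
Under \textup{(H1)}, the localizations of $H^i(\Sh_{U,\overline F},k)$ at $\mF$ and
$\mF^\vee$ vanish for $i\ne d-1$. Every Galois constituent of
$H^{d-1}(\Sh_{U,\overline F},k)_\mF$ is a character twist of $\rhob_\mF$ or of its dual.
\end{corol}

\begin{proof}
The first assertion follows from universal coefficients and duality. The middle group
is the reduction of a lattice in $H^{d-1}(\Sh_{U,\overline F},\overline\Qm_l)_\mF$. By
\cite{kottwitz} and \cite[VII.1]{HT}, the Galois constituents of the latter are, up to
duality and twist, lifts of $\rhob_\mF$. Apply the Brauer--Nesbitt theorem.
\end{proof}

\subsection{Separating the Newton strata}

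The place $w$ is still arbitrary, and $1\le h<d$.

\begin{defin}
A pair $(\sigma,\varrho)$ for $G_d\times W$ is \emph{$h$-late} if it is multiplicity free
and $r_{d-h}(\sigma)$ has a constituent $\alpha\otimes\beta$ with $\varrho\in\supp\beta$.
\end{defin}

\begin{lemma}\label{l-late}
\textup{(i)} No $h$-late pair occurs in $H^n(X^{>h})$.

\textup{(ii)} If a multiplicity free pair occurs in $H^n(X^{=h})$, then so does an
$h$-late pair. The same holds after localization at a maximal ideal of $\Tm_S$.
\end{lemma}

\begin{proof}
(i) Suppose that $(\sigma,\varrho)$ occurs in $H^n(X^{=h'})$, with $h'>h$. By Lemma
\ref{l-strata} and Proposition \ref{p-LT}, $\sigma$ is a constituent of some
$\pi_1\times\pi_2$, where $\varrho$ leads the representation $\pi_1$ of $G_{h'}$. Apply
Lemma \ref{l-geom}(i) with $a=d-h>d-h'$. Every constituent $\alpha\otimes\beta$ of
$r_{d-h}(\sigma)$ has $\varrho\in\supp\alpha$. If $\supp\sigma$ is multiplicity free, it
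follows that $\varrho\notin\supp\beta$.

(ii) The group is $\ind V$, and localization commutes with induction. By hypothesis $V$
has a constituent $\pi_1\otimes\pi_2\otimes\Lm(\varrho)$ with multiplicity free total
support, and $\varrho\in\supp\pi_1$ by Proposition \ref{p-LT}. By the geometric lemma,
$\pi_2\otimes\pi_1$ occurs in $r_{d-h}(\sigma)$ for some constituent $\sigma$ of
$\pi_1\times\pi_2$. Then $(\sigma,\varrho)$ is $h$-late.
\end{proof}

\begin{prop}\label{p-surj}
Under \textup{(H1)}, no multiplicity free pair occurs in the cokernel of
$H^0(X)_{\mF^\vee}\to H^0(X^{=d})_{\mF^\vee}$.
\end{prop}

\begin{proof}
Localize everything at $\mF^\vee$, and call a representation negligible if no
multiplicity free pair occurs in it. Assume that $H^n(X^{\ge h})$ is negligible for all
$n>0$; for $h=1$ this holds by Corollary \ref{c-free}. For $n>0$, an $h$-late pair then
occurs in neither neighbor of $H^n(X^{=h})$ in \eqref{excision}, by Lemma
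\ref{l-late}(i). So $H^n(X^{=h})$ is negligible, by Lemma \ref{l-late}(ii). Hence
$H^n(X^{\ge h})\to H^n(X^{\ge h+1})$ has negligible cokernel for all $n\ge0$. The cases
$n>0$ continue the induction on $h$, and the case $n=0$ gives the proposition.
\end{proof}

\subsection{Transfer from the definite group}

\begin{prop}\label{p-transfer}
Assume \textup{(H1)} and \textup{(H3)}. For some level $U^{w_0}$, the representation $\pi$
embeds in
\[
\mathcal H_\mF=\varinjlim_{U_{w_0}}H^{d-1}(\Sh_{U^{w_0}U_{w_0},\overline F},k)_\mF.
\]
\end{prop}

\begin{proof}
Take $w=v_0$ and $D=D_d$, so that the definite group in (F3) is
$\overline G$.\footnote{With the opposite sign convention for invariants, use the
conjugate of $v_0$.} We pass to the limit over pro-$p$ levels at $w_0$. The
representation $\Hom_{GL_d(F_{w_0})}(\pi,\AC_\mF)$ of $D^\times$ is admissible and
nonzero, so $\pi\otimes\xi\subset\AC_\mF$ for some irreducible $\xi$.

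Put $\Lambda=k[[\OC_D^\times]]$. Since $\OC_D^\times$ acts freely in (F3), at each level
we have
$(\AC\otimes\LT^0_d)^{\OC_D^\times}=\AC^*\otimes_\Lambda\LT^0_d$. The transpose of the
inclusion above therefore gives a $GL_d(F_{w_0})\times J_d$-equivariant surjection
\begin{equation}\label{quotient}
H^0(X^{=d})_{\mF^\vee}\twoheadrightarrow\pi^\vee\otimes M,\qquad
M=\xi^\vee\otimes_\Lambda\LT^0_d.
\end{equation}

We claim that $M$ shares a $J_d$-constituent with a multiplicity free pair. By
\cite[\S3.1]{dat}, $\xi$ has a lift $\tilde\xi$, and the supercuspidal support of the
reduction of $\JL(\tilde\xi')$ is the same for all irreducible $\tilde\xi'$ whose
reduction contains $\xi$. One such $\tilde\xi'$ is the local component of an automorphic
representation lifting $\mF$. So (H3) and local-global compatibility show that the
segment $\Delta$ attached to $\tilde\xi$ in (F4) reduces to a multiplicity free support.

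The generalized Steinberg term of (F4) occurs in some degree $j$. Its reduction has a
generic constituent, so $j=0$ by Proposition \ref{p-LT}. Cohomology in top degree and
coinvariants both commute with reduction. Hence $M$ surjects onto the reduction of a
lattice in $\Hom_{\OC_D^\times}(\tilde\xi,\LT^0_{d,\overline\Qm_l})$, and the claim follows.

By Proposition \ref{p-surj} and the claim, \eqref{quotient} is nonzero on the image of
$H^0(X)_{\mF^\vee}$. Compose it with a suitable linear form on $M$, and restrict to a
sufficiently deep level at $v_0$. We obtain a nonzero equivariant map
$\mathcal H_{\mF^\vee}\to\pi^\vee$. By Poincar\'e duality, its smooth dual embeds $\pi$ in
$\mathcal H_\mF$.
\end{proof}

\section{Genericity of submodules of the cohomology}

\subsection{Multiplicity free supports}

Let $\Sigma$ be a finite set of pairwise distinct supercuspidal representations. Make it
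a graph, with one edge joining $\varrho$ and $\varrho\nu$ for each $\varrho\in\Sigma$ such
that $\varrho\nu\in\Sigma\setminus\{\varrho\}$. The components are paths and cycles, a
cycle of length two being a double edge. An oriented edge is \emph{descending} if it
points from $\varrho\nu$ to $\varrho$, and \emph{ascending} otherwise. The next lemma is the
mod $l$ form of Zelevinsky's classification \cite[\S\S2, 9]{zel}.

\begin{lemma}\label{l-orient}
The irreducible representations with support $\Sigma$ correspond bijectively to the
orientations in which no cycle is entirely ascending. Write $\pi|_C$ for the
representation given by restricting the orientation of $\pi$ to $C\subset\Sigma$. Then:
\begin{enumerate}
\item[(i)] $\pi$ is generic if and only if all its edges are descending;
\item[(ii)] the constituents of the $r_a(\pi)$ are the
$\pi|_C\otimes\pi|_{\Sigma\setminus C}$, for the subsets $C$ which no arrow enters from
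outside;
\item[(iii)] if $\Sigma=\supp\pi_1\sqcup\supp\pi_2$, the constituents of
$\pi_1\times\pi_2$ are the $\pi$ which restrict to $\pi_1$ and $\pi_2$, each with
multiplicity one.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $\overline\Qm_l$ there are no cycles, and this is Zelevinsky's result. To reduce it we
use the following standard facts \cite[III.1, III.5]{vigneras}, \cite[\S\S5--7]{MS}.
\begin{itemize}
\item Products of irreducible representations supported on distinct lines
$\varrho\nu^\Zm$ are irreducible. So is $\varrho\times\varrho'$ if
$\varrho'\not\simeq\varrho\nu^{\pm1}$.
\item A product of irreducible representations has a generic constituent if and only if
all the factors are generic. It then has exactly one, counted with multiplicity.
\item Cuspidal representations are generic. If $|\Sigma|>1$, then $\Sigma$ supports a
cuspidal representation if and only if it is a cycle.
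\end{itemize}
We may thus assume that $\Sigma$ lies in one line. Let $I$ be the product of its elements.
If $\Sigma$ is a cycle, then $I$ has exactly one cuspidal constituent, the generic one, and
we give it the descending orientation. Every other constituent has cuspidal support
$\Sigma$. The constituents of its minimal Jacquet module are orderings of $\Sigma$, which we
call its words. Each ordering occurs exactly once for $I$, and it orients every edge from
the earlier end to the later one.

Two orderings with the same orientation differ by exchanges of consecutive entries not
joined by an edge. The product of two such entries is irreducible, so the orderings are
words of the same constituent. Conversely, given an edge, lift $\Sigma$ to
$\overline\Qm_l$ so that this edge lifts to an edge. A constituent of $I$ occurs in the
reduction of an $l$-adic constituent, all of whose words orient that edge alike. Since
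orderings give exactly the orientations without an oriented cycle, we have the bijection.

If $\Sigma$ is not a cycle, all its edges can be lifted at once, and (i) follows from the
$l$-adic case. Assertions (ii) and (iii) are read off from the words, those of
$\pi_1\times\pi_2$ being the shuffles of the words of the factors. The cuspidal constituent
in (iii) is accounted for by the second fact above.
\end{proof}

\begin{lemma}\label{l-flip}
Let $\pi$ be an irreducible non-generic representation of $G_d$ with multiplicity free
support. There are a representation $\varrho\in\supp\pi$ of some $G_g$, $g<d$, and an
irreducible $\pi'\not\simeq\pi$ with the following properties, in which $\pi_1$ and
$\pi_2$ denote irreducible representations.
\begin{enumerate}
\item[(a)] The pair $(\pi,\varrho)$ is $g$-late.
\item[(b)] If $\pi$ occurs in a subrepresentation of $\varrho\times\pi_2$, then so does
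$\pi'$.
\item[(c)] If $\pi'$ occurs in $\pi_1\times\pi_2$ and $\varrho$ leads $\pi_1$, then $\pi_1$
is generic.
\end{enumerate}
\end{lemma}

\begin{proof}
The orientation of $\pi$ has an ascending edge. Follow ascending arrows as far as possible,
and let $\varrho$ be the last vertex. Let $\pi'$ be obtained by reversing the last arrow:
\[
\pi:\quad\varrho\nu^{-1}\longrightarrow\varrho\longleftarrow\varrho\nu,
\qquad\qquad
\pi':\quad\varrho\nu^{-1}\longleftarrow\varrho\longleftarrow\varrho\nu.
\]
The right-hand edge may be absent. Since $\varrho$ is a sink of $\pi$, (a) follows from
Lemma \ref{l-orient}(ii).

(b) If $\pi$ occurs in $\varrho\times\pi_2$, then so does $\pi'$, by Lemma
\ref{l-orient}(iii). By the second adjunction \cite[II.3.8]{vigneras}, the Jacquet module
$r_{d-g}$ of an irreducible quotient of $\varrho\times\pi_2$ contains
$\pi_2\otimes\varrho$. This quotient has $\varrho$ as a sink, so it is $\pi$. As $\pi$ has
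multiplicity one, it occurs in no proper subrepresentation.

(c) In $\pi_1$, no arrow enters the set of vertices that cannot be reached from $\varrho$.
Since $\varrho$ leads $\pi_1$, this set is empty, by Lemma \ref{l-orient}(ii). So every arrow
of $\pi_1$ lies on an oriented path of $\pi'$ starting at $\varrho$. Such a path begins
downwards and cannot turn back. Hence all the edges of $\pi_1$ are descending.
\end{proof}

\subsection{Proof of the theorem}

The following statement holds at any place $w$ as in \S\ref{s-geom}, with no localization.

\begin{prop}\label{p-generic}
Let $\pi$ be an irreducible representation of $G_d$, and let $\theta$ be a $d$-dimensional
representation of $W$ with multiplicity free semisimplification. If $\pi\otimes\theta$
embeds in $H^0(X)$, then $\pi$ is generic.
\end{prop}

\begin{proof}
By Lemma \ref{l-strata} and Proposition \ref{p-LT}, every constituent $\Lm(\varrho)$ of
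$\theta$ has $\varrho\in\supp\pi$. These constituents are distinct and their dimensions add
up to $d$. So they account for all of $\supp\pi$, which is multiplicity free.

Suppose that $\pi$ is not generic, and take $\varrho$, $g$, $\pi'$ from Lemma \ref{l-flip}.
Consider the exact sequence
\[
H^{-1}(X^{>g})\to H^0(X^{=g})\to H^0(X^{\ge g})\to H^0(X^{>g}).
\]
Let $N_0\subset H^0(X^{\ge g})$ be the image of $\pi\otimes\theta$, and let
$N\subset H^0(X^{=g})$ be the preimage of $N_0$.

The pair $(\pi,\varrho)$ occurs in $\pi\otimes\theta$. It does not occur in $H^0(X^{=h})$ for
$h<g$, because $\varrho$ cannot lead a representation of $G_h$. So it occurs in $N_0$. Being
$g$-late, it does not occur in $H^0(X^{>g})$, by Lemma \ref{l-late}(i). So it occurs in $N$.

Write $H^0(X^{=g})=\ind V$. The constituents of $V$ with Weil factor $\Lm(\varrho)$ have the
form $\varrho\otimes\pi_2\otimes\Lm(\varrho)$, since the only representation of $G_g$ led by
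$\varrho$ is $\varrho$. Filtering $V$, we find a subquotient of $N$ in which $(\pi,\varrho)$
occurs and which embeds in some $(\varrho\times\pi_2)\otimes\Lm(\varrho)$. By Lemma
\ref{l-flip}(b), the pair $(\pi',\varrho)$ also occurs in $N$.

Now $(\pi',\varrho)$ does not occur in $N_0$. So it occurs in $H^{-1}(X^{>g})$, hence in
$H^{-1}(X^{=h})$ for some $h$. By Lemma \ref{l-strata}, $\pi'$ is a constituent of some
$\pi_1\times\pi_2'$, where $(\pi_1,\varrho)$ is a Lubin--Tate pair of negative degree. By
Proposition \ref{p-LT}, $\varrho$ leads $\pi_1$ and $\pi_1$ is not generic. This contradicts
Lemma \ref{l-flip}(c).
\end{proof}

\begin{proof}[Proof of the theorem]
Let $\pi$ be an irreducible submodule as in the conjecture, and take $w=w_0$. By Proposition
\ref{p-transfer} and admissibility, $\Hom_{G_d}(\pi,\mathcal H_\mF)$ is nonzero and
finite-dimensional. Let $\theta$ be an irreducible submodule of it for the commuting actions of
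$\Gal(\overline F/F)$ and of the similitude factor $\Qm_p^\times$. Then $\pi\otimes\theta$
embeds in $\mathcal H_\mF$.

By Corollary \ref{c-free}, $\theta$ is a twist of $\rhob_\mF$ or of its dual. So it has
dimension $d$, and by (H2) its restriction to $W$ has multiplicity free semisimplification.
The normalizations of \S\ref{s-geom} only twist $\pi$ and $\theta|_W$ by characters.
Proposition \ref{p-generic} now shows that $\pi$ is generic.
\end{proof}

\end{document}
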